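\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage[hcentering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{variantinner}{Theorem}
\newenvironment{variant}[1]
  {\renewcommand\thevariantinner{#1}\begin{variantinner}}{\end{variantinner}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
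\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of the extension of traces]
{A short proof of the extension of traces for Sobolev mappings between manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Schaftingen has determined the compact manifolds $\mathcal{M}$ and $\mathcal{N}$ for which every map in $\dot W^{1-1/p,p}(\partial\mathcal{M},\mathcal{N})$ is the trace of a map in $\dot W^{1,p}(\mathcal{M},\mathcal{N})$, when $1<p<\dim\mathcal{M}$.
A short proof of this theorem is given.
The boundary datum is sampled on a random dyadic grid, and its extension is built directly on the successive skeletons of a Whitney decomposition.
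No density theorem is used, and no distinction is made between good and bad cubes.
The resulting energy estimate is linear, on compact domains as well as on the half-space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The extension theorem}
Let $\cM$ be either the half-space $\R^m_+=\R^{m-1}\times(0,\infty)$ or a compact $m$-dimensional Riemannian manifold with boundary, and let $p>1$.
By a theorem of Gagliardo \cite{Gagliardo}, the boundary values of the functions with gradient in $L^p(\cM)$ form the fractional Sobolev space $\dot W^{1-1/p,p}(\partial\cM)$.

Let now $\cN$ be a compact connected Riemannian manifold without boundary, isometrically embedded in $\R^\nu$.
The space $\dot W^{1,p}(\cM,\cN)$ consists of the weakly differentiable maps $U\colon\cM\to\cN$ with $\Der U\in L^p$, and the space $\dot W^{1-1/p,p}(\partial\cM,\cN)$ consists of the Borel maps $u\colon\partial\cM\to\cN$ such that
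\[
 \iint_{\partial\cM\times\partial\cM}\frac{d(u(y),u(z))^p}{d(y,z)^{p+m-2}}\dif y\dif z<\infty .
\]
Here $d$ denotes geodesic distances, which are infinite between different connected components.
The trace operator sends the first space into the second, but it need not be onto.

When $2\le p<m$, surjectivity fails if $\pi_{\floor{p-1}}(\cN)$ is nontrivial; this is the \emph{topological obstruction} of Hardt and Lin \cite{HL} and of Bethuel and Demengel \cite{BD}.
It also fails if one of the preceding homotopy groups is infinite; this is Bethuel's \emph{analytical obstruction} \cite{Bethuel} (see also \cite{MVS}).
Extensions were constructed by Hardt and Lin when $\pi_1(\cN),\dots,\pi_{\floor{p-1}}(\cN)$ all vanish, and Mironescu and Van Schaftingen \cite{MVS} allowed a finite fundamental group when $p\ge3$.
Van Schaftingen \cite{VS} then solved the problem completely. Our purpose is to give a simpler proof of his theorem.

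\begin{theorem}\label{thm_half}
Let $1<p<m$. Every $u\in\dot W^{1-1/p,p}(\R^{m-1},\cN)$ is the trace of some $U\in\dot W^{1,p}(\R^m_+,\cN)$ if and only if
\begin{equation}\label{eq_H}
 \pi_1(\cN),\dots,\pi_{\floor{p-2}}(\cN)\text{ are finite and }\pi_{\floor{p-1}}(\cN)\text{ is trivial.}
\end{equation}
In this case $U$ can be chosen so that, with $C$ independent of $u$,
\begin{equation}\label{eq_est_half}
 \int_{\R^m_+}\abs{\Der U}^p\le C\iint_{\R^{m-1}\times\R^{m-1}}\frac{d(u(y),u(z))^p}{\abs{y-z}^{p+m-2}}\dif y\dif z .
\end{equation}
\end{theorem}

For $p<2$, the condition \eqref{eq_H} only repeats that $\cN$ is connected.
The same construction gives the two versions of the theorem on manifolds. The first concerns collar neighbourhoods.

\begin{variant}{\ref*{thm_half}$'$}\label{thm_collar}
Let $\cM'$ be a compact Riemannian manifold of dimension $m-1$ and let $1<p<m$.
Every $u\in\dot W^{1-1/p,p}(\cM',\cN)$ is the trace on $\cM'\times\{0\}$ of some $U\in\dot W^{1,p}(\cM'\times[0,1),\cN)$ if and only if \eqref{eq_H} holds.
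In this case $U$ can be chosen so that
\[
 \int_{\cM'\times[0,1)}\abs{\Der U}^p\le C\iint_{\cM'\times\cM'}\frac{d(u(y),u(z))^p}{d(y,z)^{p+m-2}}\dif y\dif z .
\]
\end{variant}

For the second, we fix a smooth triangulation of $\cM$, and we write $\cM^j$ for its $j$-skeleton and $\partial\cM^j=\cM^j\cap\partial\cM$.

\begin{variant}{\ref*{thm_half}$''$}\label{thm_global}
Let $\cM$ be a compact Riemannian manifold of dimension $m$ with $\partial\cM\ne\emptyset$ and let $1<p<m$.
Every $u\in\dot W^{1-1/p,p}(\partial\cM,\cN)$ is the trace of some $U\in\dot W^{1,p}(\cM,\cN)$ if and only if $\pi_1(\cN),\dots,\pi_{\floor{p-2}}(\cN)$ are finite and
\begin{equation}\label{eq_G}
 \text{each map in }C(\partial\cM^{\floor{p-1}},\cN)\text{ extends to a map in }C(\cM^{\floor{p}},\cN).
\end{equation}
In this case $U$ can be chosen so that
\begin{equation}\label{eq_est_global}
 \int_{\cM}\abs{\Der U}^p\le C\iint_{\partial\cM\times\partial\cM}\biggl(\frac{d(u(y),u(z))^p}{d(y,z)^{p+m-2}}+d(u(y),u(z))^p\biggr)\dif y\dif z .
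\end{equation}
\end{variant}

The estimate \eqref{eq_est_global} improves the one in \cite{VS}, where the right-hand side is an unspecified convex function of the double integral.
The description in \cite{VS} of the range of the trace when it is not surjective is not discussed here.

\subsection{Outline of the construction}
The proof in \cite{VS} starts from an extension by convolution, and calls a Whitney cube bad if this extension goes far from $\cN$ on it.
The main difficulty is to enlarge the family of bad cubes until the projected map extends continuously to its $\floor{p}$-skeleton, while keeping its size under control.
This is done by propagating singular faces through a decomposition chosen scale after scale \cite[\S5]{VS}.
The propagation is initialised by a separate construction, for data that are smooth outside a set of small dimension \cite[\S6]{VS}.
General data are reached by weak compactness and by the density theory of fractional Sobolev mappings \cite{BM}, which is itself a substantial piece of work.

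We bypass all these steps. The topological information will be read from the vertically constant map $W(x',x_m)=u(x')$.
This map is useless as a Sobolev extension, but it is continuous on a generic skeleton of low dimension, and it prescribes there a consistent choice of homotopy classes.
The proof has three parts.

\begin{enumerate}[label=(\arabic*)]
\item For a random dyadic grid, the values of $u$ at the vertices determine a continuous map on each face of dimension less than $p-1$. The oscillations of these maps, over all scales, are controlled by the energy of $u$ (\S\ref{sec_sampling}).
\item If $\pi_j(\cN)$ is finite, a continuous map on a $j$-cube can be deformed, relative to the boundary, into a map whose Lipschitz constant is controlled \emph{linearly} by the oscillation and by the Lipschitz constant on the boundary, as long as these stay bounded (\S\ref{sec_filling}).
\item By induction, $W$ is deformed on the $\floor{p-2}$-skeleton of the Whitney decomposition into a map whose gradient on each cell is at most a multiple of the oscillation of $W$ divided by the size of the cell. The next skeleton can be filled because it can for $W$, the following one because $\pi_{\floor{p-1}}(\cN)$ is trivial, and the remaining ones by homogeneous extension (\S\ref{sec_half}).
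\end{enumerate}

Sections \ref{sec_sampling} to \ref{sec_half} contain the whole construction on the half-space and use only textbook facts.
It is transferred to manifolds in \S\ref{sec_manifolds}; another route to Theorem~\ref{thm_collar} is the localisation principle of \cite{VSlocal}.
The necessity of the conditions was known before \cite{VS} and is quoted there.
For completeness we recall in \S\ref{sec_necessity} why \eqref{eq_H} is necessary, while for the necessity of \eqref{eq_G} we rely on \cite{BD,Isobe}.

Several ingredients are borrowed.
From \cite{VS} we keep the Whitney decomposition, the idea of averaging over its position, and the way in which finite homotopy groups are combined with the Arzel\`a--Ascoli theorem on successive skeletons.
In particular Proposition~\ref{prop_filling} is a linear version of \cite[Lemmas 3.3 and 3.4]{VS}, whose principle comes from quantitative homotopy theory \cite{SW,FW}.
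Random dyadic grids are those of Nazarov, Treil and Volberg \cite{NTV}, the argument of \S\ref{sec_sampling} is the chaining proof of Kolmogorov's continuity criterion, and dyadic approximations of fractional Sobolev mappings were used for the lifting problem in \cite{BBM}.
Generic skeletons and homogeneous extensions are standard since \cite{White,HangLin}; they are applied to traces in \cite{MazVS}, and Whitney skeletons are filled for Lipschitz data in \cite{Zimmerman}.

\medbreak
From now on $1<p<m$ and
\[
 n=m-1,\qquad \ell=\floor{p},\qquad q=\max\{\ell-2,0\},
\]
so that $1\le\ell\le n$ and $q<p-1$.
The constants $C$ depend only on $p$, on the domain and on $\cN$.
Diameters and Lipschitz constants refer to Euclidean distances.
For $g\colon\R^\mu\to\R^\nu$ we set
\[
 \cE(g)=\iint_{\R^\mu\times\R^\mu}\frac{\abs{g(y)-g(z)}^p}{\abs{y-z}^{\mu+p-1}}\dif y\dif z .
\]
Thus $\cE(u)$ does not exceed the double integral in \eqref{eq_est_half}.

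\section{Sampling on a dyadic grid}\label{sec_sampling}

\subsection{Choice of the grid}
A \emph{dyadic grid} of $\R^n$ is given by points $(\xi_k)_{k\in\Z}$ such that $\xi_{k+1}-\xi_k\in2^k\Z^n$.
Its \emph{faces of level $k$} are the closed faces of the cubes $v+[0,2^k]^n$ with $v\in\xi_k+2^k\Z^n$, and $\sD^j_k$ is the set of those that have dimension $j$.
We write $v_R$ for the vertex of $R\in\sD_k^n$ with the smallest coordinates.

We fix a Borel map $u\colon\R^n\to\cN$, defined everywhere, with $\cE(u)<\infty$.
For $\sigma\in\sD^j_k$ and $i\le k$ we set
\[
 a_i(\sigma)=\max\bigl\{\abs{u(y)-u(z)} : [y,z]\in\sD^1_i,\ [y,z]\subseteq\sigma\bigr\},
 \qquad A(\sigma)=\sum_{i\le k}a_i(\sigma).
\]
Both quantities are $0$ when $\sigma$ is a vertex. The energy of the extension will be bounded in terms of
\[
 S=\sum_{k}2^{k(m-p)}\Bigl(\sum_{e\in\sD^1_k}a_k(e)^p+\sum_{\sigma\in\sD^q_k}A(\sigma)^p\Bigr).
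\]

\begin{proposition}\label{prop_grid}
There is a dyadic grid for which
\begin{enumerate}[label=(\roman*)]
\item\label{it_sum} $S\le C\cE(u)$,
\item\label{it_small} $a_i(\sigma)\to0$ as $i\to-\infty$, for every face $\sigma$ of dimension $\ell-1$,
\item\label{it_trace} $\sum_{R\in\sD^n_k}\int_R\abs{u-u(v_R)}^p\to0$ as $k\to-\infty$.
\end{enumerate}
\end{proposition}

The energy of $u$ enters through a classical estimate on translations.

\begin{lemma}\label{lem_translation}
For a Borel map $g\colon\R^\mu\to\R^\nu$, let $\eta_g(t)=\sup_{\abs h\le t}\norm{g(\cdot+h)-g}_{L^p}^p$.
Then $\eta_g(2t)\le2^p\eta_g(t)$ and
\[
 \sum_{i\in\Z}2^{-i(p-1)}\eta_g(2^i)\le C\cE(g).
\]
\end{lemma}

\begin{proof}
The function $\Delta(h)=\norm{g(\cdot+h)-g}_{L^p}$ is subadditive, which gives the first inequality.
Averaging $\Delta(h)^p\le2^{p-1}(\Delta(z)^p+\Delta(h-z)^p)$ over $\abs z\le t$, we get $\eta_g(t)\le Ct^{-\mu}\int_{\abs z\le2t}\Delta(z)^p\dif z$.
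The sum is therefore at most $C\int_{\R^\mu}\Delta(z)^p\abs z^{-(\mu+p-1)}\dif z=C\cE(g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_grid}]
Let $\varepsilon_i=2^{-i(p-1)}\eta_u(2^i)$, so that $\sum_i\varepsilon_i\le C\cE(u)$.
Let $(\zeta_i)_{i\in\Z}$ be independent and uniformly distributed in $\{0,1\}^n$.
The points $\xi_k=\sum_{i<k}2^i\zeta_i$ define a random dyadic grid, and $\xi_k$ is uniformly distributed in $[0,2^k]^n$.
Hence, for every Borel function $\varphi\ge0$,
\[
 \Ex\sum_{v\in\xi_k+2^k\Z^n}\varphi(v)=2^{-kn}\int_{\R^n}\varphi .
\]
Each $\sigma\in\sD^j_k$ is the translate, by some $v\in\xi_k+2^k\Z^n$, of a face of $[0,2^k]^n$ containing $0$.
Its edges of level $i$ are the translates by $v$ of at most $C2^{(k-i)j}$ fixed segments $[y,z]$ of length $2^i$.
We bound the maximum in $a_i(\sigma)^p$ by a sum and take $\varphi(v)=\abs{u(v+y)-u(v+z)}^p$. This gives
\begin{equation}\label{eq_key}
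\begin{split}
 2^{k(m-p)}\,\Ex\sum_{\sigma\in\sD^j_k}a_i(\sigma)^p
 &\le C\,2^{k(m-p)}\,2^{-kn}\,2^{(k-i)j}\,\eta_u(2^i)\\
 &= C\,2^{-(k-i)(p-1-j)}\varepsilon_i .
\end{split}
\end{equation}
With $\varphi(v)=\int_{[0,2^k]^n}\abs{u(v+h)-u(v)}^p\dif h$ we obtain likewise
\begin{equation}\label{eq_step}
 \Ex\sum_{R\in\sD^n_k}\int_R\abs{u-u(v_R)}^p\le C\eta_u(2^k)=C\,2^{k(p-1)}\varepsilon_k .
\end{equation}
The rest of the proof uses only these two inequalities.

Let $\theta=p-1-q>0$. By H\"older's inequality, $A(\sigma)^p\le C\sum_{i\le k}2^{(k-i)\theta/2}a_i(\sigma)^p$ for $\sigma\in\sD^q_k$.
We apply \eqref{eq_key} once with $j=1$ and $i=k$, and once with $j=q$, to get
\[
 \Ex S\le C\sum_k\varepsilon_k+C\sum_k\sum_{i\le k}2^{-(k-i)\theta/2}\varepsilon_i\le C\cE(u).
\]
Thus \ref{it_sum} holds with positive probability.
For $j=\ell-1$ we have $p-1-j\ge0$, so that for each $k$ the right-hand side of \eqref{eq_key} is summable over $i\le k$.
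Hence \ref{it_small} holds almost surely.
So does \ref{it_trace}, because the right-hand side of \eqref{eq_step} is summable over $k\le0$.
\end{proof}

\subsection{From the samples to a continuous map}
We fix a grid given by Proposition~\ref{prop_grid}.

\begin{proposition}\label{prop_continuous}
There is a map $\bar u$ from the union of the faces of dimension $q$ to $\cN$, equal to $u$ at all vertices, such that
\begin{enumerate}[label=(\roman*)]
\item\label{it_osc} on every face $\sigma$ of dimension $q$, the map $\bar u$ is continuous and $\diam\bar u(\sigma)\le4nA(\sigma)$,
\item\label{it_null} if $\ell\ge2$, then $\bar u|_{\partial\sigma}$ is homotopic to a constant for every face $\sigma$ of dimension $\ell-1$.
\end{enumerate}
\end{proposition}

Here and later, $\delta>0$ is such that the nearest-point projection $\Pi$ onto $\cN$ is well defined and Lipschitz on the closed $\delta$-neighbourhood of $\cN$.
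If $F$ takes its values in $\cN$, if $F$ and $V$ are continuous and if $\abs{V-F}\le\delta$, then
\begin{equation}\label{eq_segment}
 \Pi\bigl((1-t)F+tV\bigr),\qquad t\in[0,1],
\end{equation}
is a homotopy from $F$ to $\Pi\circ V$, which is stationary where $F=V$.

\begin{proof}[Proof of Proposition~\ref{prop_continuous}]
Let $u_i\colon\R^n\to\R^\nu$ be the continuous map that equals $u$ at the vertices of level $i$ and is affine in each variable on each face of level $i$.
Let $\sigma$ be any face of level $k$ and let $i<k$.
On a face $\tau\subseteq\sigma$ of level $i+1$, the values of $u_i$ and $u_{i+1}$ are convex combinations of the values of $u$ at the vertices of level $i$ in $\tau$.
Any two of these vertices are joined by at most $2n$ edges of level $i$ in $\tau$. Therefore
\begin{equation}\label{eq_chain}
 \abs{u_{i+1}-u_i}\le2n\,a_i(\sigma)\quad\text{and}\quad\dist(u_i,\cN)\le2n\,a_i(\sigma)\qquad\text{on }\sigma .
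\end{equation}
Similarly, $\diam u_k(\sigma)\le n\,a_k(\sigma)$.

If $\dim\sigma=q$, then $A(\sigma)<\infty$ since $S<\infty$.
By \eqref{eq_chain}, the limit $\bar u=\lim_{i\to-\infty}u_i$ exists uniformly on $\sigma$, takes its values in $\cN$, equals $u$ at the vertices and satisfies \ref{it_osc}.

If $\dim\sigma=\ell-1\ge1$, then $\partial\sigma$ is a finite union of faces of dimension $q$, and $a_i(\sigma)\to0$.
For some $i$ we thus have $\dist(u_i,\cN)\le\delta$ on $\sigma$ and $\abs{u_i-\bar u}\le\delta$ on $\partial\sigma$.
By \eqref{eq_segment}, $\bar u|_{\partial\sigma}$ is homotopic to the restriction of $\Pi\circ u_i\in C(\sigma,\cN)$, which proves \ref{it_null}.
\end{proof}

\section{From continuous to Lipschitz extensions}\label{sec_filling}

The finiteness of the homotopy groups is used only through part \ref{it_homotopic} of the next statement.

\begin{proposition}\label{prop_filling}
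Let $L\subseteq K$ be nonempty compact subsets of a Euclidean space and let $\alpha>0$.
There is $\beta>0$ such that the following holds whenever $0\le\lambda\le\alpha$, $F\in C(K,\cN)$ and $\Lip(F|_L)\le\lambda$.
\begin{enumerate}[label=(\roman*)]
\item\label{it_plain} There is a map $G\colon K\to\cN$ with $G=F$ on $L$ and $\Lip(G)\le\beta\lambda$.
\item\label{it_homotopic} Assume in addition that $K=[0,1]^j$, that $L=\partial K$, that $\pi_j(\cN)$ is finite and that $\diam F(K)\le\lambda$.
Then $G$ can be chosen homotopic to $F$ relative to $L$, through a homotopy whose image has diameter at most $\beta\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kirszbraun's theorem followed by a projection onto a ball, every Lipschitz map $f\colon L\to\R^\nu$ has an extension $Ef\colon K\to\R^\nu$ with the same Lipschitz constant and the same supremum norm.
Let $\lambda_0=\delta/(1+\diam K)$.

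Assume first that $\lambda\le\lambda_0$, and let $B$ be the closed ball of radius $(1+\diam K)\lambda\le\delta$ around a point of $F(L)$.
The map $V=E(F|_L)$ takes its values in $B$, and in case \ref{it_homotopic} so does $F$.
We take $G=\Pi\circ V$ and the homotopy $\Pi((1-t)F+tV)$, whose image lies in $\Pi(B)$.

Assume now that $\lambda>\lambda_0$. Since $\cN$ is bounded, it suffices to bound $\Lip(G)$ independently of $F$, with no condition on the size of the homotopy.

Every continuous extension $F_0\colon K\to\cN$ of a Lipschitz map $f\colon L\to\cN$ is homotopic relative to $L$ to a Lipschitz one.
Indeed, take a Lipschitz map $V_0\colon K\to\R^\nu$ with $\abs{V_0-F_0}\le\delta/2$ and apply \eqref{eq_segment} to $F_0$ and $V=V_0+E(f-V_0|_L)$.
Moreover, in case \ref{it_homotopic}, the continuous extensions of $f$ fall into finitely many homotopy classes relative to $L$, because the class of an extension is determined by its difference in $\pi_j(\cN)$ with a fixed one.

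By the Arzel\`a--Ascoli theorem, there is a finite set $\mathfrak F$ of $\alpha$-Lipschitz maps $L\to\cN$ such that every $\alpha$-Lipschitz map $L\to\cN$ is uniformly within $\delta$ of one of them.
For each $f\in\mathfrak F$ that extends continuously to $K$, we choose one Lipschitz extension in case \ref{it_plain}, and one in each relative homotopy class in case \ref{it_homotopic}.
The chosen maps form a finite set $\mathfrak G$.

Given $F$, take $f\in\mathfrak F$ with $\abs{F-f}\le\delta$ on $L$, and let $w=E(F|_L-f)$.
Then $F'=\Pi\circ(F-w)$ is a continuous extension of $f$.
Hence some $G'\in\mathfrak G$ extends $f$, and in case \ref{it_homotopic} it can be chosen so that there is a homotopy $H$ from $F'$ to $G'$ relative to $L$.
The map $G=\Pi\circ(G'+w)$ equals $F$ on $L$, and
\[
 \Lip(G)\le\Lip(\Pi)\bigl(\max\nolimits_{\mathfrak G}\Lip+2\alpha\bigr).
\]
In case \ref{it_homotopic}, since $\abs{F'+w-F}=\dist(F-w,\cN)\le\delta$, the homotopy \eqref{eq_segment} joins $F$ to $\Pi\circ(F'+w)$, and $\Pi\circ(H+w)$ joins the latter map to $G$.
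Both homotopies are stationary on $L$.
\end{proof}

\section{Half-space extension}\label{sec_half}

In this section we assume \eqref{eq_H}, and we keep the grid and the map $\bar u$ of \S\ref{sec_sampling}.

\subsection{The Whitney complex}
With each face $\sigma$ of level $k$ we associate the \emph{horizontal cell} $\sigma\times\{2^{k+1}\}$ and the \emph{vertical cell} $\sigma\times[2^k,2^{k+1}]$.
Each of these cells $c$ is a cube of edge length $r_c=2^k$.
The cells form a locally finite family, and their relative interiors partition $\R^m_+$.
The boundary of a $j$-cell $c$ is the union of at most $C$ cells of dimension $j-1$, of edge length $r_c$ or, on the bottom of a vertical cell, $r_c/2$.
We write $X^j$ for the union of the cells of dimension at most $j$.

The map
\[
 W(x',x_m)=\bar u(x')
\]
is defined and continuous on $X^q$, and also on each vertical cell of dimension $q+1$.
For a cell $c$ of any dimension we set
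\[
 \omega(c)=\diam W(c\cap X^q).
\]
This quantity is nondecreasing with respect to inclusion and is at most $\diam\cN$.

\begin{lemma}\label{lem_osc}
Summing over the cells $Q$ of dimension $m$, one has $\sum_Q r_Q^{m-p}\,\omega(Q)^p\le CS$.
\end{lemma}

\begin{proof}
Let $Q=R\times[2^k,2^{k+1}]$.
The projection of $Q\cap X^q$ on $\R^n$ is covered by the faces $\sigma\in\sD^q_{k-1}$ contained in $R$, and any two of their vertices are joined by at most $2n$ edges $e\in\sD^1_{k-1}$ contained in $R$.
By Proposition~\ref{prop_continuous}~\ref{it_osc},
\[
 \omega(Q)\le2n\max_{e\subseteq R}a_{k-1}(e)+8n\max_{\sigma\subseteq R}A(\sigma).
\]
The conclusion follows, since each $e$ and each $\sigma$ lies in at most $C$ cubes $R\in\sD^n_k$.
\end{proof}

\subsection{Lipschitz extension to a skeleton}

\begin{proposition}\label{prop_skeleton}
There is a map $U\in C(X^\ell,\cN)$, equal to $W$ on $X^0$, such that for every cell $c\subseteq X^\ell$
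\begin{equation}\label{eq_lip}
 r_c\Lip(U|_c)\le C\omega(c).
\end{equation}
\end{proposition}

\begin{proof}
We set $U=W$ on $X^0$ and define $U$ on $X^j$ by induction on $j$.
If \eqref{eq_lip} holds on $X^{j-1}$, then for every $j$-cell $c$
\[
 r_c\Lip(U|_{\partial c})\le C\omega(c).
\]
For $j=1$ this follows from the definition of $\omega$.
For $j\ge2$ it holds because two points of $\partial c$ are joined in $\partial c$ by a polygonal path of length at most $C$ times their distance.
After rescaling $c$ to the unit cube, we can thus use Proposition~\ref{prop_filling} with $\lambda=C\omega(c)$ and with $\alpha=C\diam\cN$, which does not depend on $c$.

\smallskip
\emph{Dimensions $j\le q$.}
Along with $U$ we construct a homotopy $H\in C(X^j\times[0,j],\cN)$ such that
\begin{equation}\label{eq_homotopy}
 H(\cdot,0)=W,\qquad H(\cdot,j)=U,\qquad\diam H(c\times[0,j])\le C\omega(c)
\end{equation}
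for every cell $c\subseteq X^j$. For $j=0$ there is nothing to do.

Let $1\le j\le q$ and let $c$ be a $j$-cell.
The map $H$ is already prescribed on the set $(c\times\{0\})\cup(\partial c\times[0,j-1])$.
The image of this set has diameter at most $C\omega(c)$, because $\diam W(c)=\omega(c)$ and because, for each cell $c'\subseteq\partial c$, the set $H(c'\times[0,j-1])$ meets $W(c)$ and has diameter at most $C\omega(c')\le C\omega(c)$.
Composing with a retraction of $c\times[0,j-1]$ onto that set, we extend $H$ to $c\times[0,j-1]$ without enlarging its image.

The map $F=H(\cdot,j-1)|_c$ equals $U$ on $\partial c$, and $\pi_j(\cN)$ is finite.
Proposition~\ref{prop_filling}~\ref{it_homotopic} provides $U|_c$, satisfying \eqref{eq_lip}, and a homotopy from $F$ to $U|_c$ relative to $\partial c$, with image of diameter at most $C\omega(c)$.
We take this homotopy as $H$ on $c\times[j-1,j]$, and we let $H$ be stationary on $X^{j-1}\times[j-1,j]$.
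Then \eqref{eq_homotopy} holds.

\smallskip
\emph{Dimension $\ell-1=q+1$, when $\ell\ge2$.}
Let $c$ be an $(\ell-1)$-cell. By \eqref{eq_homotopy}, $U|_{\partial c}$ is homotopic to $W|_{\partial c}$.
The latter map is homotopic to a constant: if $c$ is vertical, because $W$ is continuous on $c$, and if $c$ is horizontal, by Proposition~\ref{prop_continuous}~\ref{it_null}.
Hence $U|_{\partial c}$ extends continuously to $c$, and Proposition~\ref{prop_filling}~\ref{it_plain} gives an extension satisfying \eqref{eq_lip}.

\smallskip
\emph{Dimension $\ell$.}
If $c$ is an $\ell$-cell, then $U|_{\partial c}$ extends continuously to $c$ because $\pi_{\ell-1}(\cN)$ is trivial.
We apply Proposition~\ref{prop_filling}~\ref{it_plain} once more.
\end{proof}

\subsection{Sobolev extension and its trace}

\begin{proof}[Proof of the sufficiency and of the estimate in Theorem~\ref{thm_half}]
We extend the map $U$ of Proposition~\ref{prop_skeleton} to the cells $c$ of dimension $j=\ell+1,\dots,m$, in this order, by
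\[
 U\bigl(x_c+s(y-x_c)\bigr)=U(y),\qquad y\in\partial c,\quad0<s\le1,
\]
where $x_c$ is the centre of $c$. Since $j>p$, polar coordinates give
\begin{equation}\label{eq_cone}
 \int_c\abs{\Der U}^p\le Cr_c\int_0^1s^{j-1-p}\dif s\int_{\partial c}\abs{\Der U}^p\le Cr_c\int_{\partial c}\abs{\Der U}^p,
\end{equation}
where the derivatives are tangential.
Starting from \eqref{eq_lip}, we get $\int_c\abs{\Der U}^p\le Cr_c^{j-p}\omega(c)^p$ for every cell of dimension $j\ge\ell$.
By Lemma~\ref{lem_osc} and Proposition~\ref{prop_grid}~\ref{it_sum},
\[
 \int_{\R^m_+}\abs{\Der U}^p\le C\sum_Qr_Q^{m-p}\omega(Q)^p\le CS\le C\cE(u).
\]

The first homogeneous extension creates point singularities, and each further one raises the dimension of the singular set by one.
So $U$ is locally Lipschitz outside a locally finite union of closed simplices of dimension at most $m-\ell-1\le m-2$.
This set has zero $(m-1)$-dimensional Hausdorff measure, and is therefore avoided by almost every line parallel to a coordinate axis.
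Hence $U$ is weakly differentiable and $U\in\dot W^{1,p}(\R^m_+,\cN)$.

It remains to identify the trace. Let $Q=R\times[2^k,2^{k+1}]$ be an $m$-cell.
All the values of $U$ on $Q$ are taken on $Q\cap X^\ell$.
By \eqref{eq_lip} they lie within $C\omega(Q)$ of $W(Q\cap X^0)$, a set which contains $u(v_R)$ and has diameter at most $\omega(Q)$.
For almost every $t\in(2^k,2^{k+1})$, Lemma~\ref{lem_osc} thus gives
\[
 \int_{\R^n}\abs{U(\cdot,t)-u}^p\le C\,2^{k(p-1)}S+C\sum_{R\in\sD^n_k}\int_R\abs{u-u(v_R)}^p .
\]
By Proposition~\ref{prop_grid}~\ref{it_trace}, the right-hand side tends to $0$ as $k\to-\infty$, so the trace of $U$ is $u$.
\end{proof}

\begin{remark}
The construction also gives the extensions with linear estimates of \cite[Theorems 1.3 and 1.4]{VS}.
If $p=m$ and \eqref{eq_H} holds, the proof is unchanged, and no homogeneous extension is needed.
If $p>m$ and $\pi_1(\cN),\dots,\pi_{m-1}(\cN)$ are finite, one takes $q=m-1<p-1$ and stops at the cells of dimension $q+1$, which are all vertical.
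\end{remark}

\section{Collar neighbourhood and global extensions}\label{sec_manifolds}

On a compact manifold we keep the grid fixed and move the map instead.

A triangulation with $P$ vertices realises a compact manifold, through barycentric coordinates, as a subcomplex of the standard simplex of $\R^P$.
The map $x\mapsto x/\abs x_\infty$ carries each $j$-simplex onto a union of $j$-dimensional faces of $[0,1]^P$.
In this way we identify the manifold, and its boundary if it has one, with unions of faces of $[0,1]^P$.
The identification is bi-Lipschitz, so it changes distances and energies by bounded factors.

\subsection{Extension to a collar}\label{sec_collar}
Let $\cM'$ be a compact $n$-dimensional manifold without boundary, identified as above with a union of faces of $[0,1]^P$.
For $k\le0$, let $\sD^j_k$ be the set of $j$-faces of the grid $2^k\Z^P$ contained in $\cM'$.
There are at most $C2^{-kn}$ of them, and each lies in at least one and at most $C$ cubes of $\sD^n_k$.
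We define $a_i$, $A$ and $S$ as before, using only the levels $k\le0$.

The proof of Proposition~\ref{prop_continuous} and the arguments of \S\ref{sec_half} treat one cube at a time, and they apply word for word to these faces.
The Whitney cells now cover $\cM'\times(0,2]$.
Thus, under \eqref{eq_H}, a map that satisfies $S<\infty$ and the assertions \ref{it_small} and \ref{it_trace} of Proposition~\ref{prop_grid} has an extension to $\cM'\times(0,2]$ with energy at most $CS$.

\begin{proof}[Proof of the sufficiency and of the estimate in Theorem~\ref{thm_collar}]
If $\cM'$ has a boundary, we pass to its double and extend $u$ by reflection; so we assume that it has none.
Let $\cE_*(u)$ be the double integral of \eqref{eq_est_global}, taken over $\cM'\times\cM'$.

Embed $\cM'$ smoothly in some $\R^\mu$ and let $\Pi'$ be the nearest-point projection onto it.
If $\rho>0$ is small, the maps $\Phi_h(y)=\Pi'(y+h)$ with $\abs h\le\rho$ are diffeomorphisms of $\cM'$, uniformly close to the identity in $C^1$.
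Let $\chi$ be a smooth function with compact support in a tubular neighbourhood of $\cM'$, equal to $1$ within distance $\rho$ of $\cM'$.
Let $b\in\R^\nu$ be the mean value of $u$ and let $g=\chi\,(u\circ\Pi'-b)$.
We have $\int_{\cM'}\abs{u-b}^p\le C\cE_*(u)$, and $\Pi'$ is a linear projection in suitable local coordinates.
Integrating out the normal variables, we find $\cE(g)\le C\cE_*(u)$.

Let $h$ be uniformly distributed in the ball of radius $\rho$, and let $u^h=u\circ\Phi_h=b+g(\cdot+h)$ on $\cM'$.
For all $y,z\in\cM'$,
\[
 \Ex\abs{u^h(y)-u^h(z)}^p\le C\eta_g(\abs{y-z}).
\]
Counting faces and edges, we see that $u^h$ satisfies \eqref{eq_key} and \eqref{eq_step} for $k\le0$, with $\eta_g$ in place of $\eta_u$.
Moreover, the finite sum $T=\sum\abs{u^h(y)-u^h(z)}^p$ over all pairs of vertices of level $0$ satisfies $\Ex T\le C\eta_g(1)\le C\cE(g)$.
As in the proof of Proposition~\ref{prop_grid}, there is therefore some $h$ for which $u^h$ satisfies \ref{it_small} and \ref{it_trace}, and
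\begin{equation}\label{eq_ST}
 S+T\le C\cE_*(u).
\end{equation}

Let $U^h$ be the corresponding extension of $u^h$.
The map $\Psi(y,t)=(\Phi_{(1-t/2)h}(y),t)$ is a diffeomorphism of $\cM'\times[0,2]$, bi-Lipschitz uniformly in $h$, and it is the identity for $t=2$.
Hence $U=U^h\circ\Psi^{-1}$ has trace $u$ and energy at most $C\cE_*(u)$.

If $\cM'$ is connected, its diameter is finite and the second term in $\cE_*(u)$ is controlled by the first.
We conclude by treating each component separately and rescaling $t$.
\end{proof}

\subsection{Extension to the whole manifold}
We write $\cM^j_\square$ and $\partial\cM^j_\square$ for the unions of the $j$-faces of $[0,1]^P$ contained in $\cM$ and in $\partial\cM$; note that $\cM^j\subseteq\cM^j_\square$.
We first transfer \eqref{eq_G} to these cubical skeletons, by cellular approximation and the homotopy extension property \cite{Hatcher}.

\begin{lemma}\label{lem_cubical}
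If \eqref{eq_G} holds, then $\pi_{\ell-1}(\cN)$ is trivial and every $f\in C(\partial\cM^\ell_\square,\cN)$ extends continuously to $\cM^\ell_\square$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an $\ell$-simplex of $\partial\cM$.
The $(\ell-1)$-sphere $\partial\sigma$ is a retract of the $(\ell-1)$-dimensional complex $\partial\cM^{\ell-1}$.
By \eqref{eq_G}, every continuous map $\partial\sigma\to\cN$ thus extends to $\sigma$, which is the first claim.

The identity of the pair $(\cM,\partial\cM)$ is homotopic to a map of pairs $\phi$ with $\phi(\cM^j_\square)\subseteq\cM^j$ for all $j$.
Let $F\in C(\cM^\ell,\cN)$ agree with $f$ on $\partial\cM^{\ell-1}$.
Then $F\circ\phi$ is defined on $\cM^\ell_\square$ and equals $f\circ\phi$ on $\partial\cM^{\ell-1}_\square$.
On the latter set, the homotopy between $\phi$ and the identity can be pushed into $\partial\cM^\ell_\square$, so that $f\circ\phi$ is homotopic there to $f$.
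Hence $f|_{\partial\cM^{\ell-1}_\square}$ extends to $\cM^\ell_\square$.
We finally replace this extension by $f$ on the $\ell$-faces contained in $\partial\cM$.
\end{proof}

\begin{proof}[Proof of the sufficiency and of the estimate in Theorem~\ref{thm_global}]
By Lemma~\ref{lem_cubical}, \eqref{eq_H} holds. We carry out the construction of \S\ref{sec_collar} on all of $\cM'=\partial\cM$ at once.
Let $\lambda=\diam W(\partial\cM^q_\square\times\{2\})$.
Then $\lambda\le\diam\cN$, and $\lambda^p\le C(S+T)$ by Proposition~\ref{prop_continuous}~\ref{it_osc}.

Let $f$ be the restriction of $U(\cdot,2)=U^h(\cdot,2)$ to $\partial\cM^\ell_\square$.
By \eqref{eq_lip}, it is $C\lambda$-Lipschitz on each face and its image has diameter at most $C\lambda$, so $\Lip(f)\le C\lambda$.
By Lemma~\ref{lem_cubical} and Proposition~\ref{prop_filling}~\ref{it_plain}, it has a $C\lambda$-Lipschitz extension to $\cM^\ell_\square$.
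We extend this map homogeneously to the faces of higher dimension.
By \eqref{eq_cone}, the result has energy at most $C\lambda^p$ on $\cM$, and by construction it agrees with $U(\cdot,2)$ on $\partial\cM$.

Attaching the collar $\partial\cM\times[0,2]$ to $\cM$ along $\partial\cM\times\{2\}$ gives a manifold that is bi-Lipschitz equivalent to $\cM$, with $(y,0)$ corresponding to $y\in\partial\cM$.
The two maps together form a Sobolev map with trace $u$, and \eqref{eq_est_global} follows from \eqref{eq_ST}.
\end{proof}

\section{Necessity of the conditions}\label{sec_necessity}

Nothing in this section is new.
We recall the obstructions of \cite{HL,BD} and of \cite{Bethuel,MVS}, in a localised form that serves for the three theorems.

\begin{proposition}\label{prop_obstruction}
If \eqref{eq_H} fails, there is a map $u\in\dot W^{1-1/p,p}(\R^n,\cN)$, constant outside a compact subset of the unit ball $\Ball^n$, such that no $U\in\dot W^{1,p}(\Ball^n\times(0,1),\cN)$ has trace $u$ on $\Ball^n\times\{0\}$.
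\end{proposition}

\begin{proof}
Necessarily $p\ge2$. The geodesic and Euclidean distances on $\cN$ are comparable, so we may work with $\cE$.
If $w\colon\R^n\to\cN$ is weakly differentiable and constant outside the ball $\Ball^n_5$, and if $p-1<s\le p$, then $\norm{w(\cdot+h)-w}_{L^p}^p\le C\min\{\abs h^s\norm{\Der w}_{L^s}^s,1\}$.
Integrating against $\abs h^{-(n+p-1)}$, we get
\begin{equation}\label{eq_interpolation}
 \cE(w)\le C_s\norm{\Der w}_{L^s}^{p-1}.
\end{equation}

\smallskip
\emph{Topological obstruction.}
Assume that a smooth map $f\colon\Sph^{\ell-1}\to\cN$ is not homotopic to a constant.
Write $y=(y',y'')\in\R^\ell\times\R^{n-\ell}$, take $\phi\in C^\infty_c(\Ball^n,\R^\ell)$ with $\phi(y)=y'$ near $0$, and let $z\ne0$ be a small regular value of $\phi$.
The map $u=f\bigl((\phi-z)/\abs{\phi-z}\bigr)$ has a weak derivative in $L^s$ for $s<\ell$.
Since $p-1<\ell$, \eqref{eq_interpolation} gives $\cE(u)<\infty$.

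Suppose that $u$ has an extension $U$.
For almost all small $y''$ and $\rho$, the restriction of $U$ to the hemisphere $\{(y',y'',t):\abs{y'-z}^2+t^2=\rho^2,\ t>0\}$ is in $W^{1,p}$ and has trace $f((y'-z)/\rho)$.
As $p\ge\ell$, the map $f$ is then the trace of a map in $W^{1,\ell}(\Ball^\ell,\cN)$.
Extend this map by $f(x/\abs x)$ outside $\Ball^\ell$ and mollify it.
By the Poincar\'e inequality, as in \cite{SU}, the distance from the mollified maps to $\cN$ tends to $0$ uniformly on the closed ball of radius $2$.
They also converge uniformly on its boundary.
Composing with $\Pi$, we find that $f$ is homotopic to a constant, a contradiction.

\smallskip
\emph{Analytical obstruction.}
Assume that $\pi_j(\cN,b)$ is infinite, with $b\in\cN$ and $1\le j\le\ell-2$, so that $p>j+1$.
For $\gamma\in\pi_j(\cN,b)$, let $I(\gamma)$ be the infimum of $\int_{\R^j}\abs{\Der v}^p$ over the maps $v\in\dot W^{1,p}(\R^j,\cN)$ that equal $b$ outside $\Ball^j$ and represent $\gamma$.
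By the Morrey embedding and the Arzel\`a--Ascoli theorem, maps with bounded energy represent only finitely many classes, so $I$ is unbounded.

Given $\gamma$ with $I(\gamma)>0$, take such a map $v$ with energy at most $2I(\gamma)$ and set
\[
 w(y',y'')=v(y',\abs{y''}-3),\qquad(y',y'')\in\R^{j-1}\times\R^{n-j+1}.
\]
Then $w=b$ outside $\Ball^n_4$, and $\cE(w)\le CI(\gamma)^{1-1/p}$ by \eqref{eq_interpolation} with $s=p$.
Let $U$ be an extension of $w$ to $\Ball^n_5\times(0,2)$.
For almost every $\vartheta\in\Sph^{n-j}$, the map $(y',\tau,t)\mapsto U(y',(3+\tau)\vartheta,t)$ is in $W^{1,p}$ on the half-ball of radius $2$ in $\R^{j+1}_+$, and has trace $v$.
It is continuous up to the boundary, since $p>j+1$.
Its restriction to each hemisphere of radius $\rho\in(1,2)$ equals $b$ on the equator and represents $\gamma$, once the hemisphere is identified with $\Ball^j$ by stereographic projection and scaling.
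Integrating in $\rho$ and $\vartheta$, we obtain
\begin{equation}\label{eq_lower}
 \int_{\Ball^n_5\times(0,2)}\abs{\Der U}^p\ge I(\gamma)/C .
\end{equation}

Choose now classes $\gamma_i$, with corresponding maps $w_i$, and let $r_i=I(\gamma_i)^{-1/(m-p)}$.
If $I(\gamma_i)$ is large and grows fast enough, then $\sum_iI(\gamma_i)^{-1/p^2}<\infty$ and $\Ball^n_{1/2}$ contains disjoint balls of radii $5r_i$, with centres $y_i$.
Let $u=w_i((\cdot-y_i)/r_i)$ on the $i$-th ball and $u=b$ elsewhere.
By scaling and the triangle inequality,
\[
 \cE(u)^{1/p}\le\sum_i\bigl(r_i^{m-p}\cE(w_i)\bigr)^{1/p}\le C\sum_iI(\gamma_i)^{-1/p^2}<\infty .
\]
By \eqref{eq_lower}, an extension of $u$ would have energy at least $\sum_ir_i^{m-p}I(\gamma_i)/C=\infty$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorems \ref{thm_half}, \ref{thm_collar} and \ref{thm_global}]
Proposition~\ref{prop_obstruction} shows that \eqref{eq_H} is necessary in Theorem~\ref{thm_half}.
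Placing the same map in a chart and extending it by a constant shows that \eqref{eq_H} is necessary in the two other theorems.

The condition \eqref{eq_G} always holds when $p<2$, since $\cN$ is connected.
When $2\le p<m$, it is a theorem of Bethuel and Demengel \cite[proof of Theorem 5]{BD} and Isobe \cite{Isobe} that \eqref{eq_G} holds whenever $\cM$ is compact and the trace operator from $\dot W^{1,p}(\cM,\cN)$ to $\dot W^{1-1/p,p}(\partial\cM,\cN)$ is onto; see \cite[\S1]{MVS} for this formulation.
\end{proof}

\end{document}
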